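\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MD}{\mathsf{D}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Leverage is invisible in absolute returns:\\
a transfer theorem for financial econometrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

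\begin{abstract}
We prove that the joint law of all $n$ absolute high frequency returns of an
asset is asymptotically the same, in total variation, with and without
leverage. The result holds for smooth multifactor stochastic volatility models
with summable jumps in which price and volatility are not perfectly
correlated. It also holds jointly with spot and integrated volatilities, to
the precision at which these can be estimated. Hence limit theorems for
arbitrary statistics of absolute returns, once proved under the no-leverage
assumption, remain true with leverage and drift. Moreover, no test based on
absolute returns can detect leverage. We show that the conclusion fails for
two assets, and for unrestricted It\^{o} semimartingale volatility.
\end{abstract}

\section{Introduction}

This paper gives a general theorem for removing the no-leverage assumption
from the limit theory of high frequency volatility measurement. That
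assumption says that volatility is independent of the Brownian motion driving
the price. It is convenient, because returns are then independent Gaussian
variables given the volatility path. For equity prices it is false.

The distribution theory in Barndorff-Nielsen and Shephard (2002, 2006) was
built on this assumption. Barndorff-Nielsen, Graversen, Jacod and Shephard
(2006), henceforth BGJS, and their companion paper with Podolskij removed it
for generalised bipower variation formed from even functions. They found that
leverage does not enter the limit law. The same has since been found for many
other statistics, each time by a separate argument; Jacod and Protter (2012)
give a systematic account of the methods. This raises the question of whether
leverage can matter for \emph{any} statistic which ignores the signs of the
returns. We show that, in the usual continuous time factor models, it cannot.

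Let $Y$ be the log-price of one asset, with volatility $\sigma$. On the unit
time interval we observe the returns $\Delta_i^nY=Y_{i/n}-Y_{(i-1)/n}$. Our
object of study is the whole vector
\begin{equation}\label{abs}
\cR_n=\left(|\Delta_1^nY|,\ldots,|\Delta_n^nY|\right).
\end{equation}
Many procedures in the literature use the data only through (\ref{abs}).

\begin{example}\label{ex:list}
\textbf{(a)} For even functions $g$ and $h$, BGJS study the realised
generalised bipower variation
\[
Y^n(g,h)=\frac1n\sum_{i=1}^{n-1}g(\sqrt n\,\Delta_i^nY)\,
h(\sqrt n\,\Delta_{i+1}^nY).
\]
This includes realised variance, power variation and bipower variation.

\noindent\textbf{(b)} Thresholds and order statistics of (\ref{abs}) give the
jump robust estimators of Mancini (2009) and of Andersen, Dobrev and Schaumburg
(2012), and the jump activity estimator of A\"{\i}t-Sahalia and Jacod (2009).

\noindent\textbf{(c)} Local averages of squared returns estimate the spot
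variance. From them Jacod and Rosenbaum (2013) build efficient estimators of
$\int_0^1\psi(\sigma_t)\dd t$, and Vetter (2015) estimates the volatility of
volatility at the rate $n^{1/4}$.

\noindent\textbf{(d)} The jump test of Lee and Mykland (2008) uses the largest
locally standardised absolute return.

\noindent\textbf{(e)} The likelihood of a stochastic volatility model without
drift, price jumps or leverage is a function of (\ref{abs}). So are the maximum
likelihood estimators, posterior distributions and filters computed from it.
\end{example}

Let $Y^\circ$ be the price with the same volatility and jumps as $Y$, but with
no drift and with an independent driving Brownian motion. Let $\cR_n^\circ$ be
its vector of absolute returns. We prove that the total variation distance
between the laws of $\cR_n$ and $\cR_n^\circ$ tends to zero. We also prove a
joint version which covers estimation errors. No smoothness, additivity, moment
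or window length condition is placed on the statistic.

The closest earlier work known to us is that of Mykland and Zhang (2009, 2011).
For continuous processes they approximate the law of the data, block by block,
by a contiguous law which is locally Gaussian. Limit laws are computed under the
approximation and then corrected by a likelihood ratio. Under their
approximations future volatility still depends on past returns, so one cannot
condition on the volatility path. Here the approximating model is the
no-leverage model itself, over the whole interval, and no correction is needed.
Total variation approximations of a different kind, for deterministic
volatility, are given by Rei\ss\ (2011).

The paper is arranged as follows. Section \ref{s:model} sets out the models.
Section \ref{s:tv} states the total variation result and its consequences for
testing. Section \ref{s:transfer} gives the joint version and the transfer of
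limit theorems, with examples. Section \ref{s:limits} has two counterexamples
which mark the boundary of the phenomenon, and Section \ref{s:concl} concludes.
The proof of the main theorem is in Section \ref{s:proof}.

\section{Notation and models}\label{s:model}

Let $W$ be a scalar Brownian motion and $V$ an independent vector Brownian
motion. The factors $U$ take values in an open set $\cD\subset\RR^p$. Their
initial value and all the jumps are described by a random element
\[
\xi=\left(U_0,(T_k,j_k,\gamma_k)_{k\ge1}\right),
\]
independent of $(W,V)$. The $T_k$ are distinct times in $(0,1]$, the $j_k$ are
real numbers, and the $\gamma_k:\cD\to\RR^p$ are smooth maps with
$y+\gamma_k(y)\in\cD$ for $y\in\cD$. Any of the $j_k$ and $\gamma_k$ may vanish.
Smooth always means $C^\infty$. We write $\cG$ for the $\sigma$-field generated
by $(\xi,W,V)$.

\medskip
\noindent\textbf{Assumption (M):} We have $\sigma_t=\sigma(U_t)$ and
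\begin{align*}
Y_t&=\int_0^ta(U_s)\dd s+\int_0^t\sigma_s\dd W_s+J_t,\qquad
J_t=\sum_{T_k\le t}j_k,\\
U_t&=U_0+\int_0^tb(U_s)\dd s+\int_0^t\lambda(U_s)\dd W_s
+\int_0^t\eta(U_s)\dd V_s+\sum_{T_k\le t}\gamma_k(U_{T_k-}),
\end{align*}
where $U$ is a strong solution which, with its left limits, stays in $\cD$. The
functions $a,b,\lambda,\eta$ and $\sigma>0$ are smooth on $\cD$. Almost surely,
$\sum_k|j_k|<\infty$ and $\sum_k\|\gamma_k\|_{C^m(K)}<\infty$ for every $m$ and
every compact $K\subset\cD$.

\medskip
\noindent\textbf{Assumption (N):} The vector
$\eta(y)^\top\operatorname{grad}\sigma(y)$ is nonzero for every $y\in\cD$.
\medskip

Leverage is represented by $\lambda$. Assumption (N) says that volatility has a
Brownian part which is not perfectly correlated with the price.

\begin{remark}
There are no growth conditions, and apart from (N) the factors may be
degenerate. Thus $U$ may contain calendar time, unknown parameters, the
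continuous part of the price, moving averages, and $W$ and $V$ themselves. The
assumptions cover the Heston model under Feller's condition, log-normal and
multifactor models, and smooth local stochastic volatility models, provided the
correlation lies in $(-1,1)$. Price and volatility may jump together, and the
jumps may be driven by L\'{e}vy processes of finite variation. The price jumps
must be independent of $(W,V)$.
\end{remark}

Let $W^\circ$ be a Brownian motion independent of $\cG$. The
\emph{no-leverage version} of $Y$ is
\[
Y_t^\circ=\int_0^t\sigma_s\dd W_s^\circ+J_t .
\]
Its returns have the form
\begin{equation}\label{twin}
\sqrt n\,\Delta_i^nY^\circ=\zeta_i+\sqrt{c_i}\,N_i,\qquad
\zeta_i=\sqrt n\,\Delta_i^nJ,\qquad
c_i=n\int_{(i-1)/n}^{i/n}\sigma_s^2\dd s,
\end{equation}
with $N_i$ i.i.d.\ $N(0,1)$ and independent of $\cG$. We shall use the fact that
\begin{equation}\label{zeta}
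\sum_{i=1}^n(\zeta_i^2\wedge1)=o(\sqrt n)\quad\text{a.s.}
\end{equation}
Indeed, $\zeta^2\wedge1\le|\zeta|\wedge 1$, so for every $m$ the sum is at most
$m+\sqrt n\sum_{k>m}|j_k|$.

For random elements $Z$ and $Z'$ we put
$\tv(Z,Z')=\sup_A|P(Z\in A)-P(Z'\in A)|$.

\section{Equivalence in total variation}\label{s:tv}

\begin{theorem}\label{T1}
Under (M) and (N), $\ \tv(\cR_n,\cR_n^\circ)\to0$ as $n\to\infty$.
\end{theorem}

Equivalently, the two models can be coupled so that, with probability tending
to one, all $n$ absolute returns agree exactly. Theorem \ref{T1} is a special
case of Theorem \ref{T2} below. After localisation, and when the price has
finitely many jumps, the proof gives the bound $O(n^{-1/4})$.

\begin{remark}\label{r:why}
Symmetry alone does not explain the result. Informally, write
$Z_i=\sqrt n\,\Delta_i^nW$. Discarding the sign of $Z_i$ removes its effect on
the mean of the next volatility. But $Z_i^2-1$ still affects the variance of
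that volatility. This creates third cumulants of order $1/n$ between absolute
returns. Volatility can be tracked over windows of about $\sqrt n$
observations, and about $n^2$ triples of returns fit within such a window. One
would therefore expect a distance of order one, and for two assets this is what
happens (Proposition \ref{P:two}). For one asset there is a second
cancellation. It occurs because $Z_i^2-1$ is also the score for log-volatility.
\end{remark}

The law of $\cR_n^\circ$ depends only on that of $(\sigma,J)$. The triangle
inequality then gives the following.

\begin{corollary}\label{C1}
Suppose two models satisfy (M) and (N) and give the same law to $(\sigma,J)$.
For every sequence of tests based on $\cR_n$, the difference between the
rejection probabilities in the two models tends to zero.
\end{corollary}

\begin{example}
\textbf{(a)} In the Heston model $J=0$, $\sigma_t=\sqrt{U_t}$ and
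\[
\mathrm{d}U_t=(b_0-b_1U_t)\dd t+b_2\sqrt{U_t}
\left(\varrho\dd W_t+\sqrt{1-\varrho^2}\dd V_t\right),
\]
with positive constants satisfying $2b_0\ge b_2^2$, and $|\varrho|<1$. The law
of $\sigma$ does not depend on $\varrho$. Hence even $\varrho^2$ cannot be
consistently estimated from squared returns over a fixed time span. With signs,
leverage can be estimated at the rate $n^{1/4}$ (Wang and Mykland, 2014).

\noindent\textbf{(b)} Suppose $J=0$ and $\sigma$ is time reversible, as in the
stationary Heston model. By (\ref{twin}), reversing the order of $\cR_n^\circ$
preserves its law. So the distance between $\cR_n$ and its reversal tends to
zero. In such a model no statistic of $\cR_n$ can asymptotically display the
time asymmetry documented by Zumbach (2009). El Euch, Gatheral,
Radoi\v{c}i\'{c} and Rosenbaum (2020) study one covariance measure of this
asymmetry in the classical and rough Heston models.
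\end{example}

\section{Transfer of limit theorems}\label{s:transfer}

\subsection{Motivation}

Theorem \ref{T1} deals with test statistics. An estimation error also involves
a latent target, magnified by a rate. We therefore fix times
$t_1,\ldots,t_q\in(0,1]$ and smooth functions $\psi_1,\ldots,\psi_q$ on
$(0,\infty)$, and put
\[
\Theta_n=\left(n^{1/4}U_{t_l},\ \ n^{1/2}\int_0^{t_l}\psi_l(\sigma_s)\dd s
\right)_{l=1,\ldots,q}.
\]
These are the rates at which spot and integrated volatility are estimated. The
time integral of a smooth function of $U$ can be added to $U$. So the first
component also covers targets such as integrated volatility of volatility.

\subsection{The transfer theorem}

\begin{theorem}\label{T2}
Assume (M) and (N). Let $N$ be a standard Gaussian vector of the same dimension
as $\Theta_n$, independent of everything else. Then for every $\kappa>0$,
\[
\tv\Big((\xi,\cR_n,\Theta_n+\kappa N),\
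(\xi,\cR_n^\circ,\Theta_n+\kappa N)\Big)\to0 .
\]
\end{theorem}

The proof is in Section \ref{s:proof}. Since $\kappa$ is arbitrary, the
auxiliary noise disappears from statements about limit laws.

\begin{corollary}\label{C2}
Assume (M) and (N). Let $\Psi_n$ be measurable maps into a complete separable
metric space which are Lipschitz in their last argument, with a common constant.
Put $Z_n=\Psi_n(\xi,\cR_n,\Theta_n)$ and
$Z_n^\circ=\Psi_n(\xi,\cR_n^\circ,\Theta_n)$. Then
\[
\E[Hf(Z_n)]-\E[Hf(Z_n^\circ)]\to0
\]
for every bounded Lipschitz $f$ and every integrable $\cG$-measurable $H$. In
particular, $Z_n$ converges in law, or $\cG$-stably in law, if and only if
$Z_n^\circ$ does, and the limits agree.
\end{corollary}

\begin{proof}
Add $(W,V)$ to $U$. By density in $L^1$ we may assume that $H$ is a bounded
function of $\xi$ and of finitely many values of $(W,V)$, uniformly Lipschitz in
those values. Add the corresponding times to $t_1,\ldots,t_q$. Then $Hf(Z_n)$ is
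a bounded function of $(\xi,\cR_n,\Theta_n)$, Lipschitz in $\Theta_n$ uniformly
in $n$. Replacing $\Theta_n$ by $\Theta_n+\kappa N$ changes each expectation by
at most $C\kappa$. Apply Theorem \ref{T2} and let $\kappa\to0$.
\end{proof}

\begin{remark}
To use the corollary one freezes $\cG$ and proves a limit theorem for the
independent Gaussian variables (\ref{twin}). Convergence in probability of the
conditional laws implies stable convergence of $Z_n^\circ$, and hence of $Z_n$.
The latter persists under every probability which is absolutely continuous with
respect to $P$ on $\cG$.
\end{remark}

\subsection{Leading examples}

\begin{example}
\textbf{(Example \ref{ex:list}(a) continued).} We illustrate the method on the
central limit theorem of BGJS. Let $g$ and $h$ be even, locally bounded Borel
functions. Suppose either that $J=0$ and they have polynomial growth, or that
$J$ is a L\'{e}vy process and both are $o(|y|)$ at infinity. Write
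$\rho_\sigma(g)=\E\, g(\sigma N_1)$. Then under (M) and (N), stably in law,
\begin{equation}\label{clt}
\sqrt n\left(Y^n(g,h)-\int_0^1\rho_{\sigma_t}(g)\rho_{\sigma_t}(h)\dd t\right)
\to MN\left(0,\int_0^1v(\sigma_t)\dd t\right),
\end{equation}
where $MN$ is the mixed normal law and
$v=\rho(g^2)\rho(h^2)+2\rho(g)\rho(h)\rho(gh)-3\rho(g)^2\rho(h)^2$.

By Corollary \ref{C2} we may use (\ref{twin}) and condition on $\cG$. First set
all $\zeta_i=0$. The summands are $1$-dependent with bounded fourth moments, and
$n^{-1}$ times the variance of their sum tends to $\int_0^1v(\sigma_t)\dd t$. So
the central limit theorem holds around the mean $n^{-1}\sum G(c_i)H(c_{i+1})$,
where $G(c)=\rho_{\sqrt c}(g)$ and $H(c)=\rho_{\sqrt c}(h)$ are smooth. The
squared oscillations of $\sigma^2$ over the $n$ intervals have sum $O_P(1)$.
By Taylor's formula, with $\Phi'=GH'$,
\begin{align*}
\sum(GH)(c_i)&=n\int_0^1(GH)(\sigma_t^2)\dd t+O_P(1),\\
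\sum G(c_i)\{H(c_{i+1})-H(c_i)\}&=\Phi(c_n)-\Phi(c_1)+O_P(1).
\end{align*}
This proves (\ref{clt}) when $J=0$.

Now let $d_i$ be the change in the $i$th summand caused by the $\zeta$'s, and
$z_i=|\zeta_i|\vee|\zeta_{i+1}|$. If $z_i\le1$, the conditional mean of $d_i$ is
$O(z_i^2)$ by evenness. Its conditional variance is bounded, and tends to zero
with $z_i$ by continuity of translations in $L^2$. By (\ref{zeta}) these $d_i$
sum to $o_P(\sqrt n)$. For each $\omega>0$, the sum of the remaining $|d_i|$ has
conditional mean at most
\[
C_\omega\#\{i:|\zeta_i|>1\}+\omega\sum|\zeta_i|+C\sum|\zeta_i\zeta_{i+1}|.
\]
The first term is $o(\sqrt n)$ and the second is at most
$\omega\sqrt n\sum|j_k|$. The third is $O_P(1)$: by localisation the jumps may be
taken bounded, and then the $\zeta_i$ are independent with
$\E|\zeta_i|\le Cn^{-1/2}$. This proves (\ref{clt}) in the second case.

Thus, in our models, sublinear growth suffices for the robustness to jumps about
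which BGJS ask. For powers, sufficient conditions were given by
Barndorff-Nielsen, Shephard and Winkel (2006). Linear growth does not suffice
(Vetter, 2010).
\end{example}

\begin{example}
\textbf{(Example \ref{ex:list}(d) and (e) continued).} A jump test based on
absolute returns has the same asymptotic size as in the no-leverage model,
whatever its windows, thresholds or resampling scheme. Likewise, suppose the
parameters of $U$ are estimated by maximum likelihood or by Bayesian methods,
wrongly assuming no drift and no leverage. By Theorem \ref{T1}, the law of the
estimator, or of the entire posterior distribution, differs by $o(1)$ in total
variation from its law under correct specification. No expansion of the
likelihood is required for this.
\end{example}

\section{The boundary of the phenomenon}\label{s:limits}

\subsection{Two assets}

\begin{proposition}\label{P:two}
Let $\sigma=e^B$, where $B=\varrho W+\sqrt{1-\varrho^2}\,V$ and
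$0<|\varrho|<1$. Let $a=0$ and $J=0$. Let $\hat\cR_n$ be the absolute returns of
a second asset $\hat Y=\int\sigma\dd\hat W$, where $\hat W$ is a further
independent Brownian motion. Then
\[
\liminf_n\ \tv\big((\cR_n,\hat\cR_n),(\cR_n^\circ,\hat\cR_n)\big)>0 .
\]
\end{proposition}

\begin{proof}
Put $k=\lfloor\sqrt n\rfloor$. Form $m=\lfloor n/(3k)\rfloor$ consecutive groups
of indices, each made of three consecutive blocks $I^-,I,I^+$ of length $k$. Let
$d_i=\mathbf 1\{|\Delta_i^nY|>|\Delta_i^n\hat Y|\}-\frac12$, with $Y^\circ$ in
place of $Y$ in the second model. For each group put
\[
L=k^{-1/2}\Big(\sum_{i\in I^+}\log|\Delta_i^n\hat Y|
-\sum_{i\in I^-}\log|\Delta_i^n\hat Y|\Big),\qquad
\Gamma=(L^2-\E L^2)\,k^{-1/2}\sum_{i\in I}d_i .
\]
By scale invariance, in each model the $d_i$ are i.i.d., and so are the $m$
variables $\Gamma$. The variables $\log|\sqrt n\Delta_i^n\hat Y|-B_{(i-1)/n}$
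are i.i.d.\ with bounded moments of all orders. Hence $L$ has bounded moments.
For $i\in I$, the variable $L-\sqrt k\,\Delta_i^nB$ is centred and independent
of the Brownian increments in interval $i$.

The standardised returns differ from the corresponding Gaussian variables by
$O(n^{-1/2})$ in $L^2$. So $d_i$ equals
$\mathbf 1\{|\Delta_i^nW|>|\Delta_i^n\hat W|\}-\frac12$ outside an event of
probability $O(n^{-1/3})$, and similarly in the second model. Thus
$\sqrt k\,\E d_i\to0$, and $\E\Gamma^2$ is bounded in both models.

In the second model $\E\Gamma=0$, as is seen by exchanging the increments of
$W^\circ$ and $\hat W$ over the block $I$. In the first, since
$\Cov(\mathbf 1\{|N_1|>|N_2|\},N_1^2)=1/\pi$,
\[
\E\Gamma=k^{3/2}\,\Cov\big(d_i,(\Delta_i^nB)^2\big)
=\frac{k^{3/2}}n\left(\frac{\varrho^2}\pi+o(1)\right).
\]
So $m^{-1/2}\sum\Gamma$ has a bounded second moment in both models, and its two
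means differ by $\varrho^2/(\pi\sqrt3)+o(1)$. By the Cauchy--Schwarz inequality
this difference is at most $C\tv^{1/2}$.
\end{proof}

The second asset can be simulated from the path of $\sigma$. It follows that
$\Theta_n+\kappa N$ cannot be replaced by that path in Theorem \ref{T2}.

\subsection{General It\^{o} semimartingale volatility}

BGJS allow $\sigma$ to be an It\^{o} semimartingale with general adapted
coefficients. Theorem \ref{T1} is false in that generality, so some structure
such as (M) is needed.

\begin{proposition}
There is an adapted process $\sigma$ with values in $[1,2]$ and Lipschitz paths
such that, for $Y=\int\sigma\dd W$, we have
$\limsup_n\tv(\cR_n,\cR_n^\circ)\ge1/2$.
\end{proposition}

\begin{proof}
Let $n_l=100^l$ and $A_l=\{|\Delta_1^{n_l}W|>|\Delta_2^{n_l}W|\}$. Put
$S=\sum_{l\ge1}4^{-l}\mathbf 1_{A_l}$ and $\sigma_t=1+S(t-\frac12)^+$. Then
$\int_0^1\sigma_t^2\dd t=1+S/4+S^2/24$. So at $n=n_l$, in either model, realised
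variance determines $S$ up to $O_P(10^{-l})$. It therefore recovers the digit
$\mathbf 1_{A_l}$ with probability tending to one. Compare this digit with the
indicator that the first absolute return exceeds the second. For $Y$ they
always agree. For $Y^\circ$ they agree with probability $1/2$.
\end{proof}

\section{Conclusion}\label{s:concl}

For a single asset satisfying (M) and (N), the no-leverage assumption costs
nothing in the asymptotic analysis of absolute returns. The absence of leverage
from the limit law of bipower variation is one instance of an equivalence
between the laws of the data.

Several cases remain open. Our proof uses (N), so it does not cover pure local
volatility models. It does not cover jumps of infinite variation, price jumps
whose sizes depend on the factors, irregular sampling or microstructure noise.
The count in Remark \ref{r:why} depends on volatility being diffusive. We expect,
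but have not proved, that leverage can be detected from absolute returns when
volatility is rough.

\section{Proof of Theorem \ref{T2}}\label{s:proof}

\subsection{Strategy for the proof}

We join the two models by a parameter $\theta\in[0,1]$ which multiplies leverage
and drift. Let $K_\theta$ be the transition operator of the return and the
factors over one sampling interval. Symmetry removes the first order term of
$K_\theta-K_0$. The main step is to find a third order differential operator
$\cQ$ for which
\[
K_\theta-K_0\approx\tfrac12\theta^2n^{-1/4}\,(\cQ K-K\cQ),
\]
where $K$ is any average of the $K_\theta$. We apply this to the successive
conditional expectations of a test function. The commutators then telescope.
The remainders involve derivatives of these conditional expectations with
respect to the factors. An energy estimate bounds them without using any
regularity of the test function in the returns.

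The scheme is a form of Lindeberg's replacement method. Expansions in the
correlation parameter are used in option pricing, for instance by Antonelli and
Scarlatti (2009). The operator $\cQ$ plays the role of a corrector in the sense
of Papanicolaou, Stroock and Varadhan (1977).

Subsection \ref{ss:red} reduces the theorem to a bounded model. Subsections
\ref{ss:not} and \ref{ss:aux} study one sampling interval. Subsection
\ref{ss:energy} proves the energy estimate and Subsection \ref{ss:comm} the
commutator identity. Subsection \ref{ss:end} combines them. Throughout,
\[
\delta=n^{-1/4},\qquad \eps=\delta^2=n^{-1/2},\qquad \nabla=\delta\,\partial_x ,
\]
where $x$ is the factor variable. We write $C_b^\infty$ for the functions which
are bounded together with all their derivatives.

\subsection{Reduction to a bounded model}\label{ss:red}

Write the state as $x=(x',x'')$, and let $x^1$ be the first coordinate of $x'$.

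\medskip
\noindent\textbf{Assumption (B):} The element $\xi$ is deterministic. The
factors solve the equation in (M) on the whole space, with $b(x)$ replaced by
$b(x)+n^{1/4}\psi(t,x^1)$. Moreover:
\begin{itemize}
\item[(i)] $a,b,\lambda,\eta,\gamma_k$ are $C_b^\infty$ functions of $x'$ alone,
and $\|\gamma_k\|_{C^m}\le C_m\beta_k$ with $\sum_k\beta_k<\infty$;
\item[(ii)] $\psi$ is measurable, is in $C_b^\infty$ as a function of $x^1$
uniformly in $t$, and has only $x''$ components;
\item[(iii)] $\sigma=\sigma(x^1)$ is in $C_b^\infty$, and
$\sigma'(x^1)=\sigma(x^1)$ whenever $\lambda(x)\ne0$;
\item[(iv)] $\sigma$ and the norm of the first row $\eta^1$ of $\eta$ are
bounded below by a positive constant.
\end{itemize}

For $\theta\in[0,1]$ put $W^\theta=\theta W+\sqrt{1-\theta^2}\,W^\circ$ and
\[
r_i(\theta)=\sqrt n\int_{(i-1)/n}^{i/n}
\left\{\theta a(U_t)\dd t+\sigma_t\dd W_t^\theta\right\}.
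\]
Thus $\sqrt n\,\Delta_i^nY=r_i(1)+\zeta_i$ and
$\sqrt n\,\Delta_i^nY^\circ=r_i(0)+\zeta_i$.

\begin{proposition}\label{P:main}
Assume (B). Let $F(r_1,\ldots,r_n,x)$ be a $C_b^\infty$ function which depends
on each $r_i$ only through $|r_i+\zeta_i|$. Suppose that $|\nabla^mF|\le1$ for
$0\le m\le6$. Then
\[
\big|\E F(r_1(1),\ldots,r_n(1),U_1)-\E F(r_1(0),\ldots,r_n(0),U_1)\big|
\le C\delta\Big\{1+\Big(\sum_{i=1}^n\zeta_i^2\wedge1\Big)^{1/2}\Big\},
\]
where $C$ does not depend on $n$, $F$ or the $\zeta_i$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2} from Proposition \ref{P:main}]
By dominated convergence we may condition on $\xi$. Enlarge the state in three
ways. First, add $x^1=\log\sigma(U)$ as a new first coordinate. By It\^{o}'s
formula its coefficients are smooth functions of $U$, its jump maps are summable
as in (M), and $\eta^1\neq0$ by (N). Secondly, add coordinates which start at
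zero, jump to $U_{t_l}$ at time $t_l$, and are otherwise constant. This adds or
alters finitely many jumps. All the coordinates so far make up $x'$. Thirdly,
let $x''$ consist of the processes
$n^{1/4}\int_0^{t\wedge t_l}\psi_l(\sigma_s)\dd s$. Then $\Theta_n$ is
$\delta^{-1}\Pi$ applied to the terminal state, for a coordinate projection
$\Pi$.

Fix $\omega>0$. Choose a compact subset of $\RR\times\cD$ which contains the
path of $(\log\sigma(U),U)$ with probability at least $1-\omega$. Choose a smooth
$\phi:\RR\times\cD\to[0,1]$, with compact support, which equals one near this
set. Multiply $a,b,\lambda,\eta$ and the $\gamma_k$ by $\phi$. Add the noise
$(1-\phi)\dd V^0$ to the first coordinate, where $V^0$ is a new component of
$V$. Keep the functions $e^{x^1}$ and $\psi_l(e^{x^1})$ unchanged near the
projection of the support of $\phi$. Extend them to $C_b^\infty$ functions, the
first with a positive lower bound. The new model satisfies (B), with
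\[
\beta_k=\sum_{m\ge0}2^{-m}\frac{\|\gamma_k\|_{C^m}}{1+\sum_l\|\gamma_l\|_{C^m}} .
\]
By pathwise uniqueness it has the same $Y$, $Y^\circ$ and $\Theta_n$ as the old
model outside an event of probability $\omega$.

In computing the total variation distance it is enough to use smooth, compactly
supported functions $\Phi$ of the scaled returns and of $\Theta_n+\kappa N$,
which are even in each return and satisfy $|\Phi|\le1$. Put
\[
F(r,x)=\E\,\Phi(r+\zeta,\ \delta^{-1}\Pi x+\kappa N).
\]
Differentiating the Gaussian density gives $|\nabla^mF|\le C_m\kappa^{-m}$,
uniformly in $\Phi$ and $n$. By Proposition \ref{P:main} and (\ref{zeta}), the
distance tends to zero in the new model. Its upper limit in the old model is
therefore at most $2\omega$, and $\omega$ is arbitrary.
\end{proof}

From now on (B) is in force. Constants $C$ and $c>0$ depend only on the bounds
in (B) and on orders of differentiation. We may assume that $n$ is large.

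\subsection{Notational conventions for one interval}\label{ss:not}

Fix the $i$th sampling interval and rescale it to $[0,1]$, keeping the names of
the Brownian motions. Let $u=u_i$ be the sum of the $\beta_k$ for which $T_k$ is
in $((i-1)/n,i/n]$, and let $s_k$ be the rescaled jump times. Then
$\sum_iu_i\le C$. Starting from $x$, the factors and the return solve
\begin{align*}
X_s&=x+\int_0^s(\eps^2b+\delta^3\psi)\dd t+\eps\int_0^s(\lambda\dd W+\eta\dd V)
+\sum_{s_k\le s}\gamma_k(X_{s_k-}),\\
R_s&=\eps\theta\int_0^sa\dd t+\int_0^s\sigma\dd W^\theta ,
\end{align*}
with the coefficients evaluated along the path. We write $X=X_1$, $R=R_1$ and
$Z=W_1^\theta$. Outside integrals, coefficients are evaluated at the starting
point $x$, and $\bar\psi(x^1)$ is the time average of $\psi$ over the interval.

Let $\MD$ be the Malliavin derivative with respect to $(W,V,W^\circ)$, and
$\MD^*$ its adjoint. A \emph{weight} is a family of random variables which is
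bounded in every Malliavin--Sobolev space $\mathbb D^{k,p}$, uniformly in
$n,i,x,\theta$ and any time parameters. Weights may take values in a Euclidean
space or in the Cameron--Martin space. The symbol $\cW$ stands for an unspecified
weight, and $\cW_0$ for one with mean zero.

We use the following standard facts; see Nualart (2006, Sections 1.5, 2.1 and
2.2) and Kunita (1990, Chapter 4). Weights are preserved by products, by $\MD$
and by $\MD^*$. The reciprocal of a weight is a weight if it is bounded in every
$L^p$. Solutions of equations with $C_b^\infty$ coefficients are smooth in the
initial value and in the Malliavin sense, and their derivatives solve the
differentiated equations. Their moments are bounded by the
Burkholder--Davis--Gundy and Gronwall inequalities. Our deterministic jumps only
replace $\mathrm{d}s$ in Gronwall's inequality by a finite measure with
additional atoms $\beta_k$ at the $s_k$.

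These bounds give $X_s-x=(\eps+u)\cW$, and the same for all its derivatives in
$x$. Substituting into the equations, and into the linear equation for $\MD X$,
we get
\begin{align}
X&=x+\eps(\lambda W_1+\eta V_1)+\delta^3\bar\psi+(\eps^2+u)\cW,\label{EX}\\
R&=\sigma Z+(\eps+u)\cW,\label{ER}\\
\MD X_s&=\eps\left\{(\lambda,\eta,0)\mathbf 1_{[0,s]}+(\eps+u)\cW\right\}.
\label{ED}
\end{align}
Formulas (\ref{EX}) and (\ref{ER}) may be differentiated any number of times in
$x$. In the same way, the derivatives of the flow of $(R,X)$ between two times,
evaluated along the path, are weights, and the Jacobian of the flow of $X$ is
$I+(\eps+u)\cW$. By (B)(ii), every $C_b^\infty$ function $q$ of $x'$ alone
satisfies
\begin{equation}\label{Eq}
q(X)-q(x)=\eps\cW_0+(\eps^2+u)\cW .
\end{equation}

Fix a $C_b^\infty$ function $\varphi(r,x)$. For a function $\chi(r,x)$ we write
$\E_\theta[G\chi]$ for $\E[G\chi(R,X)]$, and we put
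$K_\theta\varphi(x)=\E_\theta[\varphi]$. Define
\[
M_k^2=\sum_{l=0}^k\E_\theta|\nabla^l\varphi|^2,\qquad
S_k^2=\sum_{l=0}^k\Var_\theta(\nabla^l\varphi),\qquad A_k=S_k+\eps M_k,
\]
where the variance of a tensor is the sum of the variances of its entries. These
quantities depend on $x$ and $\theta$, and we write $A_k(\theta)$ when needed.
They involve no derivatives in $r$. Note that $A_k\le2M_k$. Finally,
\[
O_k(z)\quad\text{denotes a quantity bounded by}\quad C(zA_k+uM_k).
\]
No constant depends on $\varphi$.

\subsection{Some auxiliary estimates}\label{ss:aux}

The first lemma removes derivatives in $r$.

\begin{lemma}\label{L1}
Let $G$ be a weight, $j\ge0$, and $\chi$ an entry of $\nabla^k\varphi$. Then
$|\E_\theta[G\partial_r^j\chi]|\le CM_{k+j}$, and
\[
\E_\theta[G\partial_r^j\chi]=
\begin{cases}
O_k(1+\delta^{-2}|\E G|),&j=0,\\
O_{k+1}(1+\delta^{-1}|\E G|),&j=1,\\
O_{k+j}(1),&j\ge2.
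\end{cases}
\]
\end{lemma}

\begin{proof}
The component of $\MD_sR$ in the direction of $W^\theta$ is $\sigma(X_s^1)+y_s$.
Here $y_s$ is a sum of integrals over $[s,1]$, so
$\|y_s\|_p\le C_p\sqrt{1-s}$. For $0<t\le1$ it follows that
$\|\MD R\|^2\ge2ct-\int_{1-t}^1y_s^2\dd s$, and the last integral has $L^p$ norm
at most $C_pt^2$. Hence $P(\|\MD R\|^2<ct)\le C_pt^p$ for all $p$. So
$\ell=\MD R/\|\MD R\|^2$ is a weight. By (\ref{ER}) and (\ref{ED}),
\[
w:=\eps^{-1}\langle\MD X,\ell\rangle=\theta\lambda/\sigma+(\eps+u)\cW .
\]
Since $\langle\MD R,\ell\rangle=1$, duality gives, for every $f\in C_b^\infty$,
\begin{equation}\label{ibp}
\E_\theta[G\partial_rf]=\E_\theta[\MD^*(G\ell)f]
-\delta\,\E_\theta[Gw\cdot\nabla f].
\end{equation}
Iterating (\ref{ibp}) proves the first claim. In particular, a weight multiplied
by $u$ contributes at most $CuM_{k+j}$. We use this from now on without comment,
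so in computing with weights we may set $u=0$.

The case $j=0$ follows from $|\E_\theta[G\chi]|\le CS_k+|\E G|M_k$. For $j\ge1$
use (\ref{ibp}) with $f=\partial_r^{j-1}\chi$, and induction. The weight
$\MD^*(G\ell)$ is centred, so the first term is $O_{k+j}(1)$. If $j=1$, then
$|\E Gw|\le C(|\E G|+\eps)$ shows that the second term is
$O_{k+1}(\delta+\delta^{-1}|\E G|)$. If $j\ge2$, it is
$\delta\,O_{k+j}(\delta^{-1})$.
\end{proof}

Next we commute derivatives with $K_\theta$. Let $e_1,e_2,\ldots$ be the
coordinate vectors, and put
\[
B_\theta\chi=\sigma'\,\E_\theta[Z\partial_r\chi]
+\eps\,\E_\theta[\bar\psi'\cdot\nabla\chi].
\]
By Lemma \ref{L1}, $B_\theta\chi=O_m(1)$ for each entry $\chi$ of
$\nabla^{m-1}\varphi$.

\begin{lemma}\label{L2}
For a multi-index $\alpha$ of order $m\ge1$,
\[
\nabla^\alpha K_\theta\varphi=\E_\theta[\nabla^\alpha\varphi]
+\delta\alpha_1B_\theta\nabla^{\alpha-e_1}\varphi+O_m(\eps),
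\]
where the middle term is absent if $\alpha_1=0$.
\end{lemma}

\begin{proof}
By the chain rule the left side is a sum of terms
$\delta^{m-k}\E_\theta[G\partial_r^j\chi]$, where $j+k\le m$ and $\chi$ is an
entry of $\nabla^k\varphi$. The weight $G$ is a product of $j$ derivatives of $R$
and $k$ derivatives of components of $X$. Their orders are positive and add up to
$m$. Omitting multiples of $u$, we have
\[
\partial_lR=\mathbf 1_{\{l=1\}}\sigma'Z+\eps\cW,\qquad
\partial_lX=e_l+\eps\cW_0+\mathbf 1_{\{l=1\}}\delta^3\bar\psi'+\eps^2\cW .
\]
The higher derivatives of $R$ are $\cW_0+\eps\cW$, and those of $X$ are
$\eps\cW_0+\delta^3\cW$. We apply Lemma \ref{L1} in five cases.
\begin{itemize}
\item If $j\ge2$, then $m-k\ge2$ and the term is $O_m(\eps)$.
\item If $j=1$ and $k\le m-2$, then $\E G=O(\eps)$ and the term is $O_m(\eps)$.
\item The terms with $j=1$ and $k=m-1$ add up to
$\delta\alpha_1\sigma'\E_\theta[Z\partial_r\nabla^{\alpha-e_1}\varphi]$, with
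error $O_m(\delta\eps\cdot\delta^{-1})$.
\item If $j=0$ and $k<m$, then $G$ contains a higher derivative of $X$. So
$G=\eps G'$ with $\E G'=O(\delta)$, and the term is
$O_m(\delta\eps\cdot\delta^{-1})$.
\item The terms with $j=0$ and $k=m$ add up to
$\E_\theta[\nabla^\alpha\varphi]
+\delta^3\alpha_1\E_\theta[\bar\psi'\cdot\nabla\nabla^{\alpha-e_1}\varphi]$,
plus terms with weights $\eps\cW_0+\eps^2\cW$. The latter are $O_m(\eps)$.
\qedhere
\end{itemize}
\end{proof}

Derivatives in directions which carry noise satisfy a better bound. Put
$v=(\eta^1)^\top/|\eta^1|^2$ and $\Xi=\eta v$. Then $\Xi$ is a $C_b^\infty$
function of $x'$ whose first component is one.

\begin{lemma}\label{L3}
For each entry $\chi$ of $\nabla^{m-1}\varphi$,
\[
\delta\,\big|\E_\theta[\Xi\cdot\nabla\chi]\big|\le C(S_{m-1}+\delta A_m+uM_m).
\]
When $\theta=0$ the same bound holds with $\lambda$ in place of $\Xi$.
\end{lemma}

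\begin{proof}
The variable $Z$ is independent of $V$. So Gaussian integration by parts, with
(\ref{ER}) and (\ref{ED}), gives
\[
\E_\theta[(v\cdot V_1)\chi]=\delta\,\E_\theta[\Xi\cdot\nabla\chi]
+(\eps+u)\big\{\E_\theta[\cW\partial_r\chi]
+\delta\,\E_\theta[\cW\cdot\nabla\chi]\big\}.
\]
The left side is bounded by $CS_{m-1}$. The last term is $O_m(\delta)$ by Lemma
\ref{L1}. When $\theta=0$, $Z$ is also independent of $W$, and we may use $W_1$
in place of $v\cdot V_1$.
\end{proof}

We turn to derivatives in $\theta$. With $\lambda$ frozen at the starting point,
put
\[
\chi_*=(\lambda\cdot\nabla)^2\varphi,\qquad
\Lambda_\theta=\sigma^2\,\E_\theta[\partial_r^2\chi_*].
\]

\begin{lemma}\label{L4}
\textup{(a)} If $\chi$ is an entry of $\nabla^k\varphi$, then
$\partial_\theta\E_\theta[\partial_r^j\chi]=O_{k+j+2}(\delta^{j\wedge1})$.

\noindent\textup{(b)} $\partial_\theta^2K_\theta\varphi
=\delta^2\{\Lambda_\theta+O_4(\delta)\}$.

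\noindent\textup{(c)} If $\varphi$ depends on $r$ only through $|r+\zeta|$, then
$\big|\partial_\theta K_\theta\varphi|_{\theta=0}\big|
\le C\delta(|\zeta|\wedge1)S_1(0)$.
\end{lemma}

\begin{proof}
The generator of $(R_s,X_s)$ depends on $\theta$ only through the term
$\eps\theta\mathcal A\partial_r$, where
$\mathcal A=a+\sigma\lambda\cdot\partial_x$. The transition operators $P_{s,t}$
preserve $C_b^\infty$ and commute with $\partial_r$. Duhamel's formula gives
\begin{align*}
\partial_\theta P_{0,1}&=\eps\int_0^1P_{0,s}\mathcal AP_{s,1}\,\partial_r\dd s,\\
\partial_\theta^2P_{0,1}&=2\eps^2\iint_{0<s<t<1}
P_{0,s}\mathcal AP_{s,t}\mathcal AP_{t,1}\,\partial_r^2\dd s\dd t .
\end{align*}
We evaluate each $\partial_x$ by differentiating the flow. It produces a
derivative of the test function in $x$, or one in $r$, or it falls on a weight.
Thus for $f\in C_b^\infty$,
\[
\partial_\theta\E_\theta[f]=\delta\,\E_\theta[\cW\cdot\partial_r\nabla f]
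+\eps\,\E_\theta[\cW\partial_rf]+\eps\,\E_\theta[\cW\partial_r^2f],
\]
and Lemma \ref{L1} gives (a).

In the second derivative, the weight of $\partial_r^2\partial_x^2\varphi$ is
$\eps^2\{\sigma^2\lambda\otimes\lambda+(\eps+u)\cW\}$, because the Jacobians are
$I+(\eps+u)\cW$. Every other term has the form
$\eps^2\delta^{-k}\E_\theta[\cW\,\partial_r^j\nabla^k\varphi]$ with $k\le1$ and
$2\le j\le4-k$. Now Lemma \ref{L1} gives (b).

At $\theta=0$ we have $R=\sqrt Q\,N$, where $Q=\int_0^1\sigma(X_s^1)^2\dd s$ and
$N$ is standard normal and independent of $(W,V)$. So for every square
integrable function $G$ of $(W,V)$,
\begin{equation}\label{herm}
\E_0[G\partial_r^j\chi]=\E_0[GQ^{-j/2}H_j(N)\chi],
\end{equation}
where $H_j$ is the $j$th Hermite polynomial. Since $X$ does not depend on
$\theta$,
\[
\partial_\theta K_\theta\varphi|_{\theta=0}
=\E\Big[\partial_r\varphi(\sqrt Q\,N,X)
\Big(\int_0^1\sigma\dd W+\eps\int_0^1a\dd s\Big)\Big].
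\]
Integrate by parts in $W$ with $N$ fixed, and then in $N$. As $\MD X$ and
$\MD Q$ are $\eps\cW$, the right side becomes
\[
\delta\,\E_0[G_1\cdot\partial_r\nabla\varphi]+\eps\,\E_0[G_2\partial_r\varphi]
+\eps\,\E_0[G_3\partial_r^3\varphi],
\]
where the $G_l$ are weights depending only on $(W,V)$. Only odd orders $j$ occur.
Apply (\ref{herm}). By the symmetry of $\varphi$, we may replace $H_j(N)$ by its
conditional expectation given $(W,V)$ and $y=|N+z|$, where $z=\zeta/\sqrt Q$. For
odd $j$ this is
\[
\tilde H_j=\frac{H_j(y-z)e^{zy}-H_j(y+z)e^{-zy}}{e^{zy}+e^{-zy}} .
\]
If $|\zeta|\le1$, then $|\tilde H_j|\le C|\zeta|(1+y)^{j+1}$. Hence for every
$\zeta$, given $(W,V)$, the variable $\tilde H_j$ has mean zero and second moment
at most $C(\zeta^2\wedge1)$. The Cauchy--Schwarz inequality gives (c).
\end{proof}

\subsection{The energy estimate}\label{ss:energy}

Let $\pi$ be any probability on $[0,1]$. Draw $\theta_1,\ldots,\theta_n$
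independently from $\pi$, and use the returns $r_i=r_i(\theta_i)$. The transition
operator of the $i$th interval is then
$K_i^\pi=\int K_{i,\theta}\,\pi(\mathrm{d}\theta)$. With $F$ as in Proposition
\ref{P:main}, define $C_b^\infty$ functions by
\[
f_n=F,\qquad f_{i-1}(r_1,\ldots,r_{i-1},\cdot)=K_i^\pi\varphi_i,\qquad
\varphi_i(r,x)=f_i(r_1,\ldots,r_{i-1},r,x).
\]
Each $\varphi_i$ depends on $r$ only through $|r+\zeta_i|$. Inside expectations,
$f_i$ and its derivatives are evaluated at $(r_1,\ldots,r_i,U_{i/n})$.

Let $M_{k,i}$, $S_{k,i}$ and $A_{k,i}$ be defined as before, for
$\varphi=\varphi_i$ and $x=U_{(i-1)/n}$, but with the moments taken under the
$\pi$-mixture of the laws of $(R,X)$. The variance of a mixture dominates the
average of the variances, so
\begin{equation}\label{mix}
\int M_k(\theta)^2\pi(\mathrm{d}\theta)=M_{k,i}^2,\qquad
\int A_k(\theta)^2\pi(\mathrm{d}\theta)\le A_{k,i}^2 .
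\end{equation}

\begin{lemma}\label{L5}
For $0\le m\le6$, uniformly in $n$, $\pi$ and $F$,
\[
\max_{0\le i\le n}\E|\nabla^mf_i|^2\le C,\qquad
\max_{1\le i\le n}\E M_{m,i}^2\le C,\qquad
\sum_{i=1}^n\E A_{m,i}^2\le C .
\]
\end{lemma}

\begin{proof}
For $m=0$ this holds because $f_i$ is a martingale bounded by one and
$n\eps^2=1$. Let $m\ge1$ and assume the result for smaller orders.

Define an inner product depending on $x$ by
\[
\langle y,z\rangle_x=(\Xi(x)\cdot y)(\Xi(x)\cdot z)+\sum_{l\ge2}y_lz_l,
\]
and extend it to tensors. Since $\Xi$ is bounded with first component one, the
norm $|\cdot|_x$ is uniformly equivalent to the Euclidean norm. Also
$\langle y,e_1\rangle_x=\Xi\cdot y$.

Fix an interval, condition on the past, and drop the index $i$. Let
$T=\nabla^m\varphi(R,X)$, with mean $\bar T$ and variance $s^2$ under the
mixture. Let $T_0=\nabla^mK^\pi\varphi(x)$. Averaging Lemma \ref{L2} over $\pi$
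and using (\ref{mix}),
\[
T_0=\bar T+\delta m\operatorname{Sym}(e_1\otimes B)+O_m(\eps),\qquad B=O_m(1),
\]
where Sym denotes symmetrisation. As $\bar T$ is symmetric, its inner product
with $\operatorname{Sym}(e_1\otimes B)$ is $\langle\Xi\cdot\bar T,B\rangle_x$,
where the dot contracts one index. Lemma \ref{L3} bounds
$\delta|\Xi\cdot\bar T|$. Expanding the square gives
\begin{equation}\label{en1}
|T_0|_x^2\le|\bar T|_x^2
+C\left(A_{m-1}A_m+\delta A_m^2+\eps M_mA_m+uM_m^2\right).
\end{equation}
The coefficients of the inner product satisfy (\ref{Eq}). Writing
$T=\bar T+(T-\bar T)$, we therefore have
\begin{equation}\label{en2}
\E|T|_X^2\ge|\bar T|_x^2+2cs^2-C(\eps^2+u)M_m^2-C(\eps+u)M_ms .
\end{equation}
Now $A_m\le s+A_{m-1}+\eps M_m$. Combine (\ref{en1}) and (\ref{en2}), and use
Young's inequality to absorb the terms containing $s$. For large $n$ we obtain
\[
|T_0|_x^2+cs^2\le\E|T|_X^2+CA_{m-1}^2+C(\eps^2+u)M_m^2 .
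\]
Put $E_i=\E|\nabla^mf_i|_{U_{i/n}}^2$. Taking expectations and using the
induction hypothesis,
\[
E_{i-1}+c\,\E s_i^2\le E_i+C(\eps^2+u_i)(1+E_i)+C\,\E A_{m-1,i}^2 .
\]
The quantities $E_n$, $\sum_i(\eps^2+u_i)$ and $\sum_i\E A_{m-1,i}^2$ are
bounded. The discrete Gronwall inequality bounds $\max_iE_i$. Summing over $i$
then bounds $\sum_i\E s_i^2$. This completes the induction.
\end{proof}

\subsection{Leverage as a commutator}\label{ss:comm}

Define a cubic polynomial in $y$, and the corresponding operator, by
\[
\sum_{|\alpha|=3}q_\alpha(x)y^\alpha
=\int_0^{y_1}\Big(\lambda^1(x)t+\sum_{l\ge2}\lambda^l(x)y_l\Big)^2\dd t,
\qquad \cQ=\sum_{|\alpha|=3}q_\alpha(x)\nabla^\alpha .
\]
The $q_\alpha$ are $C_b^\infty$ functions of $x'$. Differentiating in $y_1$ shows
that, with coefficients frozen at $x$,
\begin{equation}\label{qa}
\sum_\alpha q_\alpha\alpha_1\nabla^{\alpha-e_1}\varphi=\chi_* .
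\end{equation}
Put $\bar A=A_6(0)+\int_0^1A_6(\theta)\dd\theta$, and define $\bar M$ in the same
way. Let $\bar O(z)$ denote a quantity bounded by $C(z\bar A+u\bar M)$.

\begin{lemma}\label{L6}
Let $\varphi$ depend on $r$ only through $|r+\zeta|$. Then for all
$\theta\in[0,1]$,
\begin{align}
K_\theta\varphi-K_0\varphi&=\tfrac12\theta^2\delta^2\Lambda_0
+\delta^2\bar O(\delta)+\delta\,\bar O(|\zeta|\wedge1),\label{c1}\\
\cQ K_\theta\varphi-K_\theta\cQ\varphi&=\delta\Lambda_0
+O_6(\delta^2)+\bar O(\delta^2).\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{L4}(a) gives $\Lambda_\theta=\Lambda_0+\bar O(\delta)$. Taylor's
formula at $\theta=0$ with integral remainder, together with Lemma \ref{L4}(b)
and (c), then gives (\ref{c1}).

By (\ref{Eq}) and Lemma \ref{L1},
$K_\theta\cQ\varphi=\sum q_\alpha(x)\E_\theta[\nabla^\alpha\varphi]+O_3(\eps)$.
So Lemma \ref{L2} and (\ref{qa}) give
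\[
\cQ K_\theta\varphi-K_\theta\cQ\varphi=\delta B_\theta\chi_*+O_3(\eps).
\]
It remains to show that $B_\theta\chi_*=\Lambda_0+O_6(\delta)+\bar O(\delta)$.
This is trivial if $\lambda(x)=0$. Otherwise $\sigma'=\sigma$ at $x$. Gaussian
integration by parts, with (\ref{ER}), (\ref{ED}) and Lemma \ref{L1}, gives
\[
\sigma\,\E_\theta[Z\partial_r\chi_*]=\Lambda_\theta
+\delta\theta\sigma\,\E_\theta[\partial_r(\lambda\cdot\nabla\chi_*)]+O_4(\eps).
\]
At $\theta=0$ the last expectation is bounded by $CS_3(0)$, by (\ref{herm}). By
Lemma \ref{L4}(a) it is therefore $\bar O(1)$ for every $\theta$. This deals with
the first part of $B_\theta\chi_*$.

For the second part, each entry of $\nabla\chi_*$ has the form
$\lambda\cdot\nabla\chi$, where $\chi$ is a bounded linear combination of entries
of $\nabla^2\varphi$. The last statement of Lemma \ref{L3} gives
$\delta\,\E_0[\nabla\chi_*]=\bar O(1)$. Lemma \ref{L4}(a) gives
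$\E_\theta[\nabla\chi_*]-\E_0[\nabla\chi_*]=\bar O(1)$. Hence
$\eps\,\E_\theta[\bar\psi'\cdot\nabla\chi_*]=\bar O(\delta)$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{P:main}}\label{ss:end}

Let $\nu$ be the average of the point mass at $0$ and the uniform law on
$[0,1]$. Fix $\iota\in\{0,1\}$. For $\tau\in[0,1]$, let $\pi$ be the mixture
which gives weight $1-\tau$ to the point mass at $\iota$ and weight $\tau$ to
$\nu$. Put
\[
p_\iota(\tau)=\E F(r_1(\theta_1),\ldots,r_n(\theta_n),U_1),
\]
with the $\theta_i$ drawn from this $\pi$. We must bound $|p_1(0)-p_0(0)|$, and
we know that $p_1(1)=p_0(1)$.

Each $K_i^\pi$ is affine in $\tau$. So $p_\iota$ is a polynomial, with
\[
p_\iota'(\tau)=\sum_{i=1}^n
\E\big[(K_i^\nu-K_{i,\iota})\varphi_i(U_{(i-1)/n})\big].
\]
Let $\tau>0$. Since $\nu\le\pi/\tau$, (\ref{mix}) and the Cauchy--Schwarz
inequality give $\bar A\le C\tau^{-1/2}A_{6,i}$ and
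$\bar M\le C\tau^{-1/2}M_{6,i}$. Average (\ref{c2}) over $\pi$, and use the
result to eliminate $\Lambda_0$ from (\ref{c1}). As
$\int\theta^2\nu(\mathrm{d}\theta)=1/6$, we find
\[
(K_i^\nu-K_{i,\iota})\varphi_i=\tfrac12\left(\tfrac16-\iota\right)\delta\,
\big(\cQ K_i^\pi\varphi_i-K_i^\pi\cQ\varphi_i\big)+D_i,
\]
where
\[
|D_i|\le C\tau^{-1/2}\delta
\left\{\big(\eps+(|\zeta_i|\wedge1)\big)A_{6,i}+u_iM_{6,i}\right\}.
\]
The commutators telescope:
\[
\sum_{i=1}^n\E\big[(\cQ K_i^\pi\varphi_i-K_i^\pi\cQ\varphi_i)(U_{(i-1)/n})\big]
=\sum_{i=1}^n\big(\E\,\cQ f_{i-1}-\E\,\cQ f_i\big)=\E\,\cQ f_0-\E\,\cQ f_n .
\]
This is bounded, by Lemma \ref{L5}. For the remainders we use the same lemma, the
Cauchy--Schwarz inequality, $n\eps^2=1$ and $\sum u_i\le C$. Altogether,
\[
|p_\iota'(\tau)|\le C\tau^{-1/2}\delta
\Big\{1+\Big(\sum_{i=1}^n\zeta_i^2\wedge1\Big)^{1/2}\Big\}.
\]
Integrating over $\tau\in(0,1]$, for $\iota=0$ and $\iota=1$, proves Proposition
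\ref{P:main}. This completes the proof of Theorems \ref{T1} and \ref{T2}.
\hfill$\square$

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

A\"{\i}t-Sahalia, Y. and J. Jacod (2009). Estimating the degree of activity of
jumps in high frequency data. \emph{Annals of Statistics} 37, 2202--2244.

Andersen, T. G., D. Dobrev and E. Schaumburg (2012). Jump-robust volatility
estimation using nearest neighbor truncation. \emph{Journal of Econometrics}
169, 75--93.

Antonelli, F. and S. Scarlatti (2009). Pricing options under stochastic
volatility: a power series approach. \emph{Finance and Stochastics} 13,
269--303.

Barndorff-Nielsen, O. E., S. E. Graversen, J. Jacod, M. Podolskij and
N. Shephard (2006). A central limit theorem for realised power and bipower
variations of continuous semimartingales. In \emph{From Stochastic Calculus to
Mathematical Finance}, 33--68. Berlin: Springer.

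Barndorff-Nielsen, O. E., S. E. Graversen, J. Jacod and N. Shephard (2006).
Limit theorems for bipower variation in financial econometrics.
\emph{Econometric Theory} 22, 677--719.

Barndorff-Nielsen, O. E. and N. Shephard (2002). Econometric analysis of
realised volatility and its use in estimating stochastic volatility models.
\emph{Journal of the Royal Statistical Society, Series B} 64, 253--280.

Barndorff-Nielsen, O. E. and N. Shephard (2006). Econometrics of testing for
jumps in financial economics using bipower variation. \emph{Journal of Financial
Econometrics} 4, 1--30.

Barndorff-Nielsen, O. E., N. Shephard and M. Winkel (2006). Limit theorems for
multipower variation in the presence of jumps. \emph{Stochastic Processes and
their Applications} 116, 796--806.

El Euch, O., J. Gatheral, R. Radoi\v{c}i\'{c} and M. Rosenbaum (2020). The
Zumbach effect under rough Heston. \emph{Quantitative Finance} 20, 235--241.

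Jacod, J. and P. Protter (2012). \emph{Discretization of Processes}. Berlin:
Springer.

Jacod, J. and M. Rosenbaum (2013). Quarticity and other functionals of
volatility: efficient estimation. \emph{Annals of Statistics} 41, 1462--1484.

Kunita, H. (1990). \emph{Stochastic Flows and Stochastic Differential
Equations}. Cambridge: Cambridge University Press.

Lee, S. S. and P. A. Mykland (2008). Jumps in financial markets: a new
nonparametric test and jump dynamics. \emph{Review of Financial Studies} 21,
2535--2563.

Mancini, C. (2009). Non-parametric threshold estimation for models with
stochastic diffusion coefficient and jumps. \emph{Scandinavian Journal of
Statistics} 36, 270--296.

Mykland, P. A. and L. Zhang (2009). Inference for continuous semimartingales
observed at high frequency. \emph{Econometrica} 77, 1403--1445.

Mykland, P. A. and L. Zhang (2011). The double Gaussian approximation for high
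frequency data. \emph{Scandinavian Journal of Statistics} 38, 215--236.

Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics} (2nd ed.).
Berlin: Springer.

Papanicolaou, G. C., D. W. Stroock and S. R. S. Varadhan (1977). Martingale
approach to some limit theorems. In \emph{Papers from the Duke Turbulence
Conference}. Durham: Duke University.

Rei\ss, M. (2011). Asymptotic equivalence for inference on the volatility from
noisy observations. \emph{Annals of Statistics} 39, 772--802.

Vetter, M. (2010). Limit theorems for bipower variation of semimartingales.
\emph{Stochastic Processes and their Applications} 120, 22--38.

Vetter, M. (2015). Estimation of integrated volatility of volatility with
applications to goodness-of-fit testing. \emph{Bernoulli} 21, 2393--2418.

Wang, C. D. and P. A. Mykland (2014). The estimation of leverage effect with
high-frequency data. \emph{Journal of the American Statistical Association} 109,
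197--215.

Zumbach, G. (2009). Time reversal invariance in finance. \emph{Quantitative
Finance} 9, 505--515.

\endgroup

\end{document}
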